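\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dvg}{\operatorname{div}}

\newtheorem{theointro}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defintro}{Definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\title[A K\"ahler potential on non-compact weighted projective spaces]{A K\"ahler potential for ALE scalar-flat metrics on non-compact weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Apostolov and Rollin that every non-compact weighted projective space carries a scalar-flat K\"ahler ALE metric. All the assertions are read off from one K\"ahler potential, written in the standard holomorphic coordinates.
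\end{abstract}

\maketitle

\section{Introduction}
In this paper we reprove the main theorem of Apostolov--Rollin \cite{AR}, which extends the scalar-flat K\"ahler \emph{asymptotically locally euclidean} (ALE) metrics on the line bundles $\cO(-r)$ to a family of orbifolds with arbitrary weights. The original argument rests on the classification of hamiltonian $2$-forms \cite{ACG,ACGT} and on the boundary theory of toric orbifolds \cite{abreu}. The one given here needs only the implicit function theorem and the formula for the Ricci form of a K\"ahler metric.

\subsection{The Apostolov--Rollin theorem}
Throughout, $m\ge 2$ and ${\bf a}=(a_0,\ldots,a_m)$ consists of positive integers with $\gcd(a_0,\ldots,a_m)=1$. Indices run from $1$ to $m$ unless otherwise stated.

\begin{defintro}
The \emph{non-compact weighted projective space} $M=\CP^m_{-a_0,a_1,\ldots,a_m}$ is the orbifold of orbits $[w_0:\cdots:w_m]$ of the $\CC^*$-action
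$$\lambda\cdot(w_0,w_1,\ldots,w_m)=(\lambda^{-a_0}w_0,\lambda^{a_1}w_1,\ldots,\lambda^{a_m}w_m)$$
on $\CC\times(\CC^m\setminus\{0\})$.
\end{defintro}

Let $\Gamma_{\bf a}=\{{\rm diag}(\lambda^{a_1},\ldots,\lambda^{a_m}) : \lambda^{a_0}=1\}\subset {\rm U}(m)$. This group need not act freely on the unit sphere. The map $z\mapsto[1:z_1:\cdots:z_m]$ induces a biholomorphism
\begin{equation}\label{end}
(\CC^m\setminus\{0\})/\Gamma_{\bf a}\cong M\setminus\{w_0=0\}.
\end{equation}

\begin{theointro}[Apostolov--Rollin]\label{thm:main}
There is a complete, torus-invariant, scalar-flat K\"ahler metric $(g,\omega)$ on $M$ with the following properties.
\begin{enumerate}
\item[(i)] It is ALE, modelled on $\CC^m/\Gamma_{\bf a}$. More precisely, in the chart \eqref{end} we have $\omega=\frac i2\partial\bar\partial\Phi$ where, up to an additive constant and as $\|z\|\to\infty$,
$$\Phi=\begin{cases}
\|z\|^2-\dfrac{\kappa}{(m-1)(m-2)}\|z\|^{4-2m}+O(\|z\|^{2-2m}), & m\ge3,\\[2ex]
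\|z\|^2+2\kappa\log\|z\|+O(\|z\|^{-2}), & m=2.
\end{cases}$$
Here $\kappa=(a_1+\cdots+a_m-a_0)/(a_1\cdots a_m)$, and the derivatives of order $k$ of the remainder are $O(\|z\|^{2-2m-k})$ for every $k$.
\item[(ii)] It has a hamiltonian $2$-form whose order is the number $\ell$ of distinct values among $a_1,\ldots,a_m$.
\item[(iii)] It is Ricci-flat exactly when $a_0=a_1+\cdots+a_m$.
\end{enumerate}
\end{theointro}

This is \cite[Thm.~1]{AR}, together with the expansion at infinity which is used there for gluing extremal metrics. The applications in \cite[Thms.~2 and 3]{AR} are not revisited here.

The potential is as follows. Put
\begin{equation}\label{data}
\begin{gathered}
b_j=\frac1{a_j},\qquad c=\sum_ja_j-a_0,\qquad p(t)=\prod_j(1+a_jt),\\
F(t)=p(t)-1-ct,\qquad f(t)=\frac{p(t)}{F(t)},
\end{gathered}
\end{equation}
and, for $t>0$,
\begin{equation}\label{h}
h_j(t)=(t+b_j)e^{-I_j(t)},\qquad I_j(t)=\int_t^\infty\frac{f(\tau)-1}{\tau+b_j}\,d\tau .
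\end{equation}
We shall see that the ellipsoids with squared semi-axes $h_j(t)$ foliate $\CC^m\setminus\{0\}$. If $\xi=\xi(z)$ is the parameter of the ellipsoid through $z$, that is,
\begin{equation}\label{xi}
\sum_j\frac{|z_j|^2}{h_j(\xi)}=1,
\end{equation}
then
\begin{equation}\label{Phi}
\Phi=\sum_j\frac{b_j|z_j|^2}{h_j(\xi)}+\int_1^\xi f(t)\,dt .
\end{equation}

\begin{example}
For $m=2$ one finds $F(t)=t(a_0+a_1a_2t)$ and
$$h_j(t)=t^{a_j/a_0}\Big(t+\frac{a_0}{a_1a_2}\Big)^{1-a_j/a_0}.$$
When ${\bf a}=(1,1,1)$ this gives $\xi=\|z\|^2$ and $\Phi=\|z\|^2+\log\|z\|^2$, the potential of the Burns metric.
\end{example}

For ${\bf a}=(r,1,\ldots,1)$, the space $M$ is the total space of $\cO(-r)\to\CP^{m-1}$, and the metrics go back to Burns, Eguchi--Hanson \cite{EH}, Calabi \cite{calabi}, LeBrun \cite{LeBrun}, Simanca \cite{simanca}, Pedersen--Poon \cite{PP} and Rollin--Singer \cite{RS}. Section~\ref{s:calabi} uses this case to motivate \eqref{Phi}. The proof of Theorem~\ref{thm:main} occupies Section~\ref{s:general} and does not depend on it.

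\subsection{Remarks and earlier work}

\subsubsection{Comparison with the original proof}
The only earlier proof of the full theorem that we know of is the one in \cite{AR}. There the metric is written in terms of the $\ell$ non-constant eigenvalues of a hamiltonian $2$-form, on a bundle over a product of projective spaces determined by the multiplicities of the weights. Its curvature and the $2$-form are supplied by \cite{ACG}. Vandermonde identities then convert it to toric form, a blow-down is handled through symplectic potentials and the criteria of \cite{abreu,ACGT}, the complex structure is identified with the standard one, and a holomorphic chart at infinity is constructed and estimated. Later constructions \cite{AC,cifarelli} use the same formalism.

Here only the largest eigenvalue, $\xi$, is ever introduced, and the complex structure is the standard one from the start. The Hessian of $\Phi$ in logarithmic coordinates is a diagonal matrix plus a matrix of rank one, so the curvature and the hamiltonian equation can be checked directly. Repeated weights need no separate treatment, there is no blow-down, and the chart at infinity is \eqref{end}.

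\subsubsection{Sources of the ideas}
The contribution of this paper is the proof; no new metrics are claimed. Formula \eqref{Phi} was found by rewriting the ansatz of \cite{ACG,AR}: up to scale, $p$, $F$, $-b_j$ and $\xi$ are the quantities called $p$, $F_\ell$, $\alpha_j$ and $\xi_\ell$ in \cite{AR}. Ricci-flat metrics of the same local type are studied in \cite{LP,MS}.

The device of keeping a single ellipsoidal radius, without separating the other variables, is familiar from the Kerr--Schild form of rotating black holes \cite{MP,GLPP}. A similar implicitly defined function appears in Bryant's explicit Bochner--K\"ahler metrics on $\CC^m$ \cite{bryant}. The coordinates $x_j,y_j$ below are the usual ones of toric geometry \cite{guillemin}. The identity behind scalar-flatness is classical, see Remark~\ref{r:newton}. Reading the hamiltonian equation as an equation for an endomorphism of $T^{1,0}M$ is standard in c-projective geometry \cite{CEMN}. No result of these papers is assumed in the proof.

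\section{The radial case: metrics on $\cO(-r)$}\label{s:calabi}
Suppose that a potential $\Phi$ depends only on $y=\log\|z\|^2$, and let $x=d\Phi/dy$. Up to scale, the known scalar-flat metric on $\cO(-r)$ is given by
$$\frac{dx}{dy}=\frac{x^m+(r-m)x+(m-1-r)}{x^{m-1}},\qquad x>1,$$
see for instance \cite[\S2]{AR}. With $\xi=x-1$, the numerator is the polynomial $F(\xi)$ of \eqref{data} for ${\bf a}=(r,1,\ldots,1)$. Writing $\|z\|^2=h(\xi)$, the solution therefore takes the form
$$\frac{h'(t)}{h(t)}=\frac{f(t)}{t+1},\qquad \frac{\|z\|^2}{h(\xi)}=1,\qquad \Phi=\int^\xi f(t)\,dt .$$
For general weights we let the $j$-th axis of the sphere $\{\xi=t\}$ grow at its own rate $f(t)/(t+b_j)$. The sum in \eqref{Phi}, which is constant in the radial case, is the correction that this requires.

\section{Arbitrary weights: Proof of Theorem~\ref{thm:main}}\label{s:general}
In Sect.~\ref{s:local} we compute on $(\CC^*)^m$. In Sect.~\ref{s:extension} we extend the metric and the hamiltonian $2$-form to $M$, and in Sect.~\ref{s:infinity} we expand the potential at infinity.

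\subsection{The potential and its local properties}\label{s:local}
The polynomial $F(t)=a_0t+\cdots+(a_1\cdots a_m)t^m$ has a simple zero at $0$ and positive coefficients in degrees $1,\ldots,m$. Hence $f>0$ on $(0,\infty)$, and $f$ has a simple pole at $0$ with residue $1/a_0$. At infinity $f-1=(1+ct)/F=O(t^{1-m})$. Since $m\ge2$, the integrals in \eqref{h} converge and $h_j(t)/t\to1$ as $t\to\infty$. Moreover
\begin{equation}\label{ode}
\frac{h_j'(t)}{h_j(t)}=\frac{f(t)}{t+b_j}>0 .
\end{equation}
This rational function has residue $a_j/a_0$ at $0$, so
\begin{equation}\label{k}
h_j(t)=t^{a_j/a_0}k_j(t),
\end{equation}
with $k_j$ smooth and positive on a neighbourhood of $[0,\infty)$. Thus each $h_j$ increases from $0$ to $\infty$ with positive derivative, and \eqref{xi} has a unique solution $\xi>0$, smooth on $\CC^m\setminus\{0\}$. We define $\Phi$ by \eqref{Phi} and set $\omega=\frac i2\partial\bar\partial\Phi$. Both are invariant under the diagonal torus of ${\rm U}(m)$, and in particular under $\Gamma_{\bf a}$.

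In the rest of this subsection we work on $(\CC^*)^m$, and $p,F,f$ are evaluated at $\xi$ when no argument is shown. Put
\begin{equation}\label{vars}
y_j=\log|z_j|^2,\quad v_j=\frac{|z_j|^2}{h_j(\xi)},\quad x_j=(\xi+b_j)v_j,\quad S=\sum_j\frac{v_j}{\xi+b_j},
\end{equation}
so that \eqref{xi} reads $\sum_jv_j=1$.

\begin{lemma}\label{l:hessian}
We have
\begin{equation}\label{derivatives}
\frac{\partial\xi}{\partial y_j}=\frac{v_j}{fS},\qquad
\frac{\partial\Phi}{\partial y_j}=x_j,\qquad
H_{jk}:=\frac{\partial x_j}{\partial y_k}=x_j\delta_{jk}+\mu v_jv_k,
\end{equation}
where $\mu=(1-f)/(fS)$. The form $\omega$ is K\"ahler on $(\CC^*)^m$, and
\begin{equation}\label{det}
\det\Big(\frac{\partial^2\Phi}{\partial z_j\partial\bar z_k}\Big)=D(\xi),\qquad D(t):=\frac{F(t)}{\prod_ja_jh_j(t)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ode},
\begin{equation}\label{dv}
(\xi+b_j)\,dv_j=x_j\,dy_j-fv_j\,d\xi .
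\end{equation}
Recall that $\sum_j dv_j=0$. Dividing \eqref{dv} by $\xi+b_j$ and summing gives $fS\,d\xi=\sum_jv_jdy_j$. Summing \eqref{dv} as it stands gives $\sum_jb_jdv_j+f\,d\xi=\sum_jx_jdy_j$, and the left-hand side is $d\Phi$. Adding $v_jd\xi$ to \eqref{dv} gives $dx_j=x_jdy_j+(1-f)v_jd\xi$. This proves \eqref{derivatives}, and hence
$$\omega=\frac i2\sum_{j,k}H_{jk}\frac{dz_j}{z_j}\wedge\frac{d\bar z_k}{\bar z_k}.$$
The vector with components $e_j=v_j/\sqrt{Sx_j}$ has length one, and
$$\frac{H_{jk}}{\sqrt{x_jx_k}}=\delta_{jk}+\Big(\frac1f-1\Big)e_je_k .$$
This matrix has eigenvalues $1,\ldots,1,1/f$. So $H$ is positive definite and $\det H=f^{-1}\prod_jx_j$. Dividing by $\prod_j|z_j|^2$ and using $p=\prod_ja_j(\xi+b_j)$ yields \eqref{det}.
\end{proof}

\begin{prop}\label{p:curvature}
The metric $g$ defined by $\omega$ on $(\CC^*)^m$ is scalar-flat. It is Ricci-flat if and only if $c=0$.
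\end{prop}

\begin{proof}
By \eqref{ode}, $\sum_jh_j'/h_j=fp'/p=p'/F$, so $D'/D=(F'-p')/F=-c/F$. The Ricci form is therefore
$$\rho=-i\partial\bar\partial\log D(\xi)=-c\,i\partial\bar\partial G,\qquad G:=\int_\xi^\infty\frac{dt}{F(t)} .$$
As a function of $y\in\RR^m$, $G$ is positive and non-constant, so it is not affine. Thus $\rho\equiv0$ if and only if $c=0$.

It remains to show that $G$ is harmonic. Since $H$ is invertible, we may use the $x_j$ as local coordinates in place of the $y_j$. Let $V=\sum_jv_j\,\partial/\partial x_j$, and let $\dvg$ be the ordinary divergence in these coordinates. By \eqref{derivatives}, $\partial G/\partial y_j=-v_j/(pS)$. So the Laplacian of $G$ is a constant multiple of
\begin{equation}\label{laplace}
\sum_{j,k}(H^{-1})_{jk}\frac{\partial^2G}{\partial y_j\partial y_k}
=\sum_j\frac{\partial}{\partial x_j}\Big(\frac{\partial G}{\partial y_j}\Big)
=-\dvg\Big(\frac{V}{pS}\Big).
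\end{equation}
Differentiating $v_j=x_j/(\xi+b_j)$, and then summing over $j$, we get
$$dv_j=\frac{dx_j-v_j\,d\xi}{\xi+b_j},\qquad S\,d\xi=\sum_j\frac{dx_j}{\xi+b_j}.$$
It follows that $V(\xi)=1$ and $V(v_j)=0$, and that
$$\dvg V=\sum_j\frac1{\xi+b_j}-\frac1S\sum_j\frac{v_j}{(\xi+b_j)^2}=\frac{V(p)}p+\frac{V(S)}S .$$
Hence \eqref{laplace} vanishes.
\end{proof}

\begin{rem}\label{r:newton}
The polynomial $F$ plays no role in the last computation. If we write $x_j=|\zeta_j|^2$, the level sets of $\xi$ become the confocal ellipsoids $\sum_j|\zeta_j|^2/(\xi+b_j)=1$ in $\RR^{2m}$. The identity $\dvg(V/(pS))=0$ then says that $\int_\xi^\infty dt/p(t)$ is harmonic for the \emph{euclidean} metric. This is the classical formula for the potential of a charged conducting ellipsoid; see \cite[Ch.~VII]{kellogg} for the case of $\RR^3$.
\end{rem}

We turn to the hamiltonian $2$-form, and first recall the definition from \cite{ACG}.

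\begin{dfn}
Let $(g,J,\omega)$ be a K\"ahler structure of complex dimension $m\ge2$, with $\omega=g(J\cdot,\cdot)$. Let $A$ be a self-adjoint endomorphism of the tangent bundle commuting with $J$, and let $\sigma$ be its trace on $T^{1,0}$. The $2$-form $\phi=\omega(A\cdot,\cdot)$ is \emph{hamiltonian} if
\begin{equation}\label{ham}
\nabla_X\phi=\tfrac12\big(d\sigma\wedge(JX)^\flat-d^c\sigma\wedge X^\flat\big)
\end{equation}
for all $X$, where $d^c=i(\bar\partial-\partial)$. Its \emph{order} is the maximal dimension of the span of the differentials of the functions $\det(t-A|_{T^{1,0}})$, $t\in\RR$.
\end{dfn}

Equation \eqref{ham} is real and linear in $X$, so it suffices to check it for complex vectors $X$ of type $(0,1)$. For these $JX=-iX$, and \eqref{ham} becomes the following identity of $(1,1)$-forms:
\begin{equation}\label{ham2}
\nabla_X\phi=\bar\partial\sigma\wedge\iota_X\omega .
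\end{equation}

Let $Z_j=z_j\,\partial/\partial z_j$ and $Z=\sum_jZ_j$, so that $\omega(Z_j,\bar Z_k)=\frac i2H_{jk}$. We define a torus-invariant real endomorphism $A$, commuting with $J$, by
\begin{equation}\label{A}
AZ_j=x_jZ-b_jZ_j .
\end{equation}

\begin{prop}\label{p:hamiltonian}
On $(\CC^*)^m$, $\phi=\omega(A\cdot,\cdot)$ is a hamiltonian $2$-form of order $\ell$.
\end{prop}

\begin{proof}
By \eqref{derivatives}, $\sum_nH_{nk}=x_k+\mu v_k$. As $x_j-b_jv_j=\xi v_j$, we find
$$-2i\,\omega(AZ_j,\bar Z_k)=x_j(x_k+\mu v_k)-b_jH_{jk}=x_jx_k-b_jx_j\delta_{jk}+\mu\xi v_jv_k .$$
This matrix is real and symmetric, so $A$ is self-adjoint.

The $Z_j$ are holomorphic, so $\nabla_{\bar Z_k}Z_j=0$, and \eqref{A} gives $(\nabla_{\bar Z_k}A)Z_j=\bar Z_k(x_j)Z=H_{jk}Z$. Also $\sigma=\sum_n(x_n-b_n)$, so $\bar Z_l(\sigma)=\sum_nH_{nl}$. Thus, for $X=\bar Z_k$, both sides of \eqref{ham2} take the value $\frac i2H_{jk}\sum_nH_{nl}$ on the pair $(Z_j,\bar Z_l)$. Hence $\phi$ is hamiltonian.

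Finally, the matrix of \eqref{A} is diagonal plus rank one, so
$$\det(t-A|_{T^{1,0}})=\Big(1-\sum_j\frac{x_j}{t+b_j}\Big)\prod_j(t+b_j).$$
As $b$ runs over the $\ell$ distinct values of the $b_j$, the functions $1/(t+b)$ of $t$ are linearly independent. The differentials of these determinants therefore span the same space as the $\ell$ forms $\sum_{j:\,b_j=b}dx_j$, which are independent at every point.
\end{proof}

\subsection{Extension to the orbifold}\label{s:extension}
By \eqref{end}, $\omega$ and $A$ are defined on the dense open subset $(\CC^*)^m/\Gamma_{\bf a}$ of $M$.

\begin{prop}\label{p:extension}
The form $\omega$ extends to an orbifold K\"ahler form on $M$, and $A$ extends smoothly to $M$.
\end{prop}

\begin{proof}
The sets $\{w_j\ne0\}$, $1\le j\le m$, cover $M$, and by symmetry we need only treat $j=1$. This set is uniformized by the slice $\{w_1=1\}\cong\CC^m$, with coordinates $(w_0,w_2,\ldots,w_m)$. Where $w_0\neq0$ we have $z_j=w_0^{a_j/a_0}w_j$, for any local choice of $w_0^{1/a_0}$.

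Substitute $\xi=|w_0|^2e^{a_0s}$. By \eqref{k}, equation \eqref{xi} becomes
\begin{equation}\label{s}
\sum_jv_j=1,\qquad v_j=\frac{|w_j|^2}{e^{a_js}\,k_j(|w_0|^2e^{a_0s})},
\end{equation}
in which every term is smooth in $(w,s)$, even at $w_0=0$. The logarithmic derivative in $s$ of the $j$-th denominator is $a_0\xi h_j'(\xi)/h_j(\xi)>0$ if $w_0\ne0$, and $a_j>0$ if $w_0=0$. Since $w_1=1$, the sum in \eqref{s} has negative derivative in $s$. We know that a solution exists when $w_0\neq 0$. One also exists when $w_0=0$, because the sum then decreases from $\infty$ to $0$. By the implicit function theorem $s$ is smooth on the whole slice, and so are $\xi$ and the $v_j$. Consequently
$$\Psi:=\Phi-\frac1{a_0}\log|w_0|^2=\sum_jb_jv_j+s+\int_1^\xi\Big(f(t)-\frac1{a_0t}\Big)dt$$
is smooth on the slice, and $\frac i2\partial\bar\partial\Psi$ extends $\omega$. The extension is semi-positive by continuity.

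The Jacobian matrix of $(w_0,w_2,\ldots,w_m)\mapsto z$ is triangular, with determinant $\frac{a_1}{a_0}w_0^{c/a_0}$. By \eqref{det} and \eqref{k}, the complex Hessian of $\Psi$ has determinant
$$\Big(\frac{a_1}{a_0}\Big)^2|w_0|^{2c/a_0}D(\xi)=\Big(\frac{a_1}{a_0}\Big)^2e^{-cs}\,\frac{F(\xi)/\xi}{\prod_ja_jk_j(\xi)}$$
on a dense subset. The polynomial $F(t)/t$ is positive on $[0,\infty)$, so the right-hand side is continuous and positive on the whole slice. Hence the extension is positive definite.

Next, $\partial\Phi=\sum_jx_j\,dz_j/z_j$, so on $T^{1,0}$ the definition \eqref{A} reads
$$A=\sum_j\Big(\partial\Phi-b_j\frac{dz_j}{z_j}\Big)\otimes Z_j=\sum_j\Big(\partial\Psi-b_j\frac{dw_j}{w_j}\Big)\otimes Z_j .$$
The terms in $dw_0/w_0$ have cancelled because $a_jb_j=1$. On the slice we have $dw_1=0$ and
$$Z_j=w_j\frac{\partial}{\partial w_j}\quad(j\ge2),\qquad a_1Z_1=a_0w_0\frac{\partial}{\partial w_0}-\sum_{j\ge2}a_jZ_j ,$$
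so $A$ is smooth there. By density, the extensions of $\omega$ and $A$ are invariant under the uniformizing groups and agree on overlaps.
\end{proof}

\subsection{Expansion at infinity}\label{s:infinity}

\begin{prop}\label{p:infinity}
The potential $\Phi$ has the expansion stated in Theorem~\ref{thm:main}{\rm (i)}, and $(M,g)$ is complete and ALE.
\end{prop}

\begin{proof}
Put $R=\|z\|^2$ and $u=z/\|z\|$. In this proof, $O(R^{-n})$ denotes a function of the form $R^{-n}\psi(1/R,u)$, with $\psi$ smooth on $[0,\varepsilon)\times S^{2m-1}$ for some $\varepsilon>0$. The derivatives of order $k$ in $z$ of such a function are bounded by a multiple of $\|z\|^{-2n-k}$ near infinity.

For large $t$, \eqref{data} and \eqref{h} give convergent expansions in powers of $1/t$:
$$f(t)-1=\kappa t^{1-m}+\cdots,\qquad I_j(t)=\frac{\kappa}{m-1}t^{1-m}+\cdots .$$
In particular $h_j(t)=t\,\eta_j(1/t)$, with $\eta_j$ analytic near $0$ and $\eta_j(0)=1$. Substituting $\xi=\lambda R$ turns \eqref{xi} into
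$$\lambda=\sum_j\frac{|u_j|^2}{\eta_j(\lambda^{-1}R^{-1})},$$
which at $1/R=0$ is the equation $\lambda=1$. The implicit function theorem, the compactness of the sphere and the uniqueness of $\xi$ give $\xi=R\,(1+O(R^{-1}))$.

Since $\sum_jb_jv_j=\sum_jx_j-\xi$ and $x_j=|z_j|^2e^{I_j(\xi)}$, we can rewrite \eqref{Phi} as
$$\Phi=\sum_j|z_j|^2e^{I_j(\xi)}+\int_1^\xi(f(t)-1)\,dt-1 .$$
The sum equals $R+\frac{\kappa}{m-1}R^{2-m}+O(R^{1-m})$. Up to a constant, the integral equals $-\frac{\kappa}{m-2}R^{2-m}+O(R^{1-m})$ if $m\ge3$, and $\kappa\log R+O(R^{-1})$ if $m=2$. Adding these gives the stated expansion. In particular, the derivatives of order $k\ge 0$ of $g-g_{\rm eucl}$ are bounded by a multiple of $\|z\|^{2-2m-k}$ near infinity.

For $C>0$, the complement in $M$ of the end $\{R>C\}/\Gamma_{\bf a}$ is defined by $\sum_j|w_0|^{2a_j/a_0}|w_j|^2\le C$. Each of its points has a representative with $\sum_{j\ge1}|w_j|^2=1$, and the inequality then bounds $|w_0|$. This complement is therefore compact, so $g$ is ALE and complete.
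\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{p:extension}, $g$ is a K\"ahler metric and $\phi$ is a smooth $2$-form on $M$. Scalar-flatness, (iii) and (ii) hold on a dense open subset by Propositions~\ref{p:curvature} and~\ref{p:hamiltonian}, and hence on $M$ by continuity. Completeness and (i) are Proposition~\ref{p:infinity}. \hfill$\Box$

\end{document}
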